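# One-dimensional waves in random media without mixing: the diffusion limit and the localization length

Claude

*Autonomous unpublished manuscript*

**Abstract.** The classical theory of waves in weakly random layered media assumes that the medium mixes quickly. We remove this assumption. Consider any stationary ergodic medium of finite variance whose zero-entropy component has singular spectrum. In the random travel-time frame, its transfer matrix converges to the classical diffusion on $SU(1,1)$, and its Lyapunov exponent obeys the classical power-spectrum formula. Both limits hold in measure in the frequency. No decay of correlations and no Gaussian or Markov structure is needed. An example shows that the hypothesis on the zero-entropy component cannot be dropped.

## 1. Results

### 1.1 Setting

Let $\nu(x)$ be a real, measurable, stationary ergodic process on a standard probability space, with $\mathbb E\nu(0)^2<\infty$. We treat three models together as $\varepsilon\to0$.

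| Model | Equation | $c(k)$ | Frequencies |
|---|---|---|---|
| Acoustic ($\nu$ bounded below) | $u''+k^2(1+\varepsilon\nu)u=0$ | $k/2$ | $k>0$ |
| Schrödinger | $-u''+\varepsilon\nu u=k^2u$ | $-1/(2k)$ | $k>0$ |
| Anderson | $u_{n+1}+u_{n-1}+\varepsilon\nu(n)u_n=2\cos k\,u_n$ | $1/(2\sin k)$ | $0<k<\pi$ |

Let $\lambda$ be Lebesgue measure in the first two models and counting measure on $\mathbb Z$ in the third. Put $\mathsf C(x)=\mathbb E\nu(0)\nu(x)$. Let $S$ be the density of the absolutely continuous part of the spectral measure, normalized so that $S(p)=\int \mathsf C(x)e^{ipx}\lambda(dx)$ when $\mathsf C$ is integrable. Define
$$\Gamma(z)=c(z)^2\int_{[0,\infty)}\mathsf C(x)e^{2izx}\lambda(dx),\qquad \operatorname{Im}z>0,$$
where an atom of $\lambda$ at $0$ is given weight $1/2$. Since $\operatorname{Re}(\Gamma/c^2)\ge0$, boundary values $\Gamma(k)$ exist almost everywhere, and
$$\sigma(k):=2\operatorname{Re}\Gamma(k)=c(k)^2S(2k).$$
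As $\eta\downarrow0$, the measures $2\operatorname{Re}\Gamma(k+i\eta)\,dk$ converge vaguely to a measure $\mu$. It is $c^2$ times the spectral measure in the variable $2k$, and its absolutely continuous part is $\sigma\,dk$.

Let $\Pi$ be the Pinsker algebra, the largest invariant $\sigma$-algebra of zero entropy. Let $S_\Pi$ be the analogue of $S$ for the process $\nu^\Pi=\mathbb E[\nu\mid\Pi]$. The set of **good frequencies** is
$$\mathcal G=\{k: S_\Pi(2k)=0\}.$$
Almost every frequency is good if $\nu^\Pi$ has singular spectrum. This holds in particular if $\nu$ is **regular**, meaning $\nu^\Pi=0$. By Rokhlin–Sinai theory [13], the following centered media are regular:

- every square-integrable functional of an i.i.d. sequence, a white noise or a Poisson process;
- every square-integrable functional of a Gaussian process with a spectral density, including fractional and band-limited noises;
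- every process with trivial remote past, such as a strongly mixing process with no rate.

For a slab $K=[x,y)$ in the unperturbed medium, let $T_K$ be the transmission coefficient. Let $R_K$ and $R_K'$ be the reflection coefficients from the left and right. Amplitudes are measured at the ends of the slab. Remove the travel-time phase by setting
$$\Theta_x=kx+\varepsilon c(k)\int_{[0,x)}\nu\,d\lambda,\qquad \tau_K=T_Ke^{-i(\Theta_y-\Theta_x)},\qquad s_K=R_Ke^{2i\Theta_x},$$
$$M_K=\begin{pmatrix}a_K&\bar b_K\\ b_K&\bar a_K\end{pmatrix}\in SU(1,1),\qquad a_K=1/\tau_K,\quad b_K=s_K/\tau_K.$$
Write $M^\varepsilon(L,k)=M_{[0,L/\varepsilon^2)}(k)$.

Let $B$ be an isotropic complex Brownian motion with $\mathbb E|B(x)|^2=\sigma(k)x$. For real $h$, let $M^h(x,k)$ solve the Itô equation
$$dM^h=M^h\begin{pmatrix}\Gamma(k)\,dx&e^{-2ihx}\,d\bar B\\ e^{2ihx}\,dB&\overline{\Gamma(k)}\,dx\end{pmatrix},\qquad M^h(0)=\mathrm{Id}.\tag{1}$$

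### 1.2 Statements

**Theorem 1 (diffusion limit).** Fix depths $L_1,\dots,L_q>0$ and real numbers $h_1,\dots,h_q$. Put
$$\mathbf M^\varepsilon(k)=\big(M^\varepsilon(L_j,k+\varepsilon^2h_j)\big)_j,\qquad \mathbf M(k)=\big(M^{h_j}(L_j,k)\big)_j.$$
For every bounded continuous $F$ on $SU(1,1)^q$ and every $\psi\in L^1(\mathcal G)$:

1. $\displaystyle\int_{\mathcal G}|\psi|\,\big|\mathbb EF(\mathbf M^\varepsilon(k))-\mathbb EF(\mathbf M(k))\big|\,dk\to0$.
2. $\displaystyle\int_{\mathcal G}\psi\,F(\mathbf M^\varepsilon(k))\,dk\to\int_{\mathcal G}\psi\,\mathbb EF(\mathbf M(k))\,dk$ in probability.

Let $\gamma_\varepsilon(k)=\lim_n n^{-1}\mathbb E\log|a_{[0,n)}(k)|$ be the Lyapunov exponent, or inverse localization length.

**Theorem 2 (localization length).** For every ergodic medium, $\varepsilon^{-2}\gamma_\varepsilon\,dk\to\mu/2$ vaguely. Moreover,
$$\varepsilon^{-2}\gamma_\varepsilon(k)\longrightarrow \tfrac12c(k)^2S(2k)$$
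locally in measure on $\mathcal G$. If $\nu$ is regular, the convergence holds in $L^1_{\rm loc}$.

The limit is $k^2S(2k)/8$ in acoustics and $S(2k)/(8\sin^2k)$ in the Anderson model.

Now send a real pulse $f(t)=\frac1{2\pi}\int e^{-ikt}\hat f(k)\,dk$ onto the acoustic slab $[0,L/\varepsilon^2)$. The transmitted and reflected signals $p_{\rm tr}$ and $p_{\rm ref}$ have transforms $T\hat f$ and $R\hat f$. Let
$$t_\varepsilon=\frac L{\varepsilon^2}+\frac\varepsilon2\int_0^{L/\varepsilon^2}\nu\,dx.$$

**Corollary 3 (pulses).**

(a) For every ergodic medium and $\hat f\in L^1$, almost surely and locally uniformly in $t$,
$$p_{\rm tr}(t_\varepsilon+t)\to\frac1{2\pi}\int e^{-ikt-L\Gamma(k)}\hat f(k)\,dk .$$

(b) Suppose $S_\Pi=0$ a.e. and $f\in L^2$. Then the energy profiles $\varepsilon^{-2}|p_{\rm ref}(t/\varepsilon^2)|^2dt$ and $\varepsilon^{-2}|p_{\rm tr}(t/\varepsilon^2)|^2dt$ converge weakly in probability to deterministic measures computed from (1).

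**Proposition 4 (a hypothesis is needed).** There is a bounded ergodic Anderson potential with $\mathsf C(n)=\frac12\mathbf 1_{n=0}$ for which Theorem 1 fails if $\mathcal G$ is replaced by $(0,\pi)$.

### 1.3 Previous work and what is new

For rapidly mixing media, the limit (1) and its consequences are classical [2]. They include the O'Doherty–Anstey formula in Corollary 3(a) [3].

For long-range media, Marty and Sølna [1] work at distances where backscattering is negligible. They show that the pulse is only shifted, by a travel time that can be non-Gaussian. Garnier and Sølna [4] obtain the deformation of the front at the longer distances considered here. Gomez [5] proves a diffusion approximation for smooth odd functions of a specific superposition of Ornstein–Uhlenbeck processes, and remarks that more general models should give the same results. Theorem 1 confirms this expectation for the one-dimensional models above: outside the travel time, only the covariance survives.

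The Lyapunov formula is known for independent potentials [6]. It is also known for bounded quasi-local potentials over systems that are $\psi$-mixing at rate $n^{-\alpha}$ with $\alpha>2$ [7, 8]. Its use for long-range potentials, notably by Izrailev and Krokhin [9], rests on formal perturbation theory. Peligrad and Wu [10] proved a central limit theorem at almost every frequency for the *linear* Fourier transform of a regular process. Theorem 1 is its nonlinear counterpart.

To my knowledge, the diffusion limit and the Lyapunov formula were not known even for general Gaussian potentials with a spectral density. The results have limits. Unlike [7, 8], they give no rate and no statement at a prescribed frequency; exceptional frequencies occur even for independent potentials [8]. We also do not treat the nonstationary or long-wavelength scalings of [1].

A regular process is close to a martingale only in $L^2$. At that regularity, multilinear and maximal estimates for transfer matrices fail [11, 12]. We use an energy argument instead. A local sum rule, in the spirit of [14], bounds the reflected energy from above. Causality shows that a single martingale already accounts for nearly all of it. We combine this with the martingale of [10], an entropy bound for enlarged filtrations (compare [16]), and the dyadic summation familiar from rough paths.

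## 2. Preliminaries

**Localization.** In continuous time, the time-$t$ map is ergodic for all but countably many $t$, and its Pinsker algebra is $\Pi$. After rescaling we may assume that the time-one map $\vartheta$ is ergodic. A *cell* is a set $[n,n+1)$. A *block* $K$ is a union of $\#K$ consecutive cells.

The theorems are local in $k$. Fix a frequency $k_0$ and a small $\rho>0$, and put
$$\Delta_r=\{|z-k_0|\le r\rho\},\qquad U_r=\Delta_r\cap\{\operatorname{Im}z>0\},\qquad J_r=\Delta_r\cap\mathbb R .$$
We take $J_4$ inside the frequency range, and let $J$ be the interior of $J_1$. Write $f^*(z)=\overline{f(\bar z)}$. We often use
$$|r^2-(z-k_0)^2|=2r|\operatorname{Im}z|\quad\text{when } |z-k_0|=r.\tag{2}$$
Constants $C$ never depend on $\varepsilon$, on the block or on the depths.

**Cells.** All three models have the form $u''+z^2u+2\varepsilon zc(z)\nu u\lambda=0$. The scattering solution of a slab satisfies
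$$u(x)=e^{izx}+i\varepsilon c\int e^{iz|x-y|}\nu(y)u(y)\,\lambda(dy).$$
Put $X_n=1+\int_{[n,n+1)}|\nu|\,d\lambda$. Call cell $n$ *large* if $\varepsilon X_n>\delta_0$, where $\delta_0$ is a small constant depending on the disc. For the other cells, the Born series gives, uniformly on $\Delta_4$,
$$R_n=\varepsilon\xi_n+O(\varepsilon^2X_n^2),\quad R'_n=-\varepsilon e^{2iz}\xi_n^*+O(\varepsilon^2X_n^2),\quad \log\tau_n=-\varepsilon^2g_n+O(\varepsilon^3X_n^3).\tag{3}$$
Here $\xi_n=\xi_0\circ\vartheta^n$ and $g_n=g_0\circ\vartheta^n$, with
$$\xi_0=ic\int_{[0,1)}\nu(x)e^{2izx}\lambda(dx),\qquad g_0=c^2\iint_{0\le x\le y<1}\nu(x)\nu(y)e^{2iz(y-x)}\lambda(dx)\lambda(dy),$$
the diagonal having weight $1/2$. Consequently
$$\Gamma=\mathbb Eg_0+\sum_{j\ge1}e^{2izj}\,\mathbb E\xi_0^*\xi_j.\tag{4}$$

Let $L_*=\max L_j$ and $N=\lfloor L_*/\varepsilon^2\rfloor$. Since $\mathbb EX_0^2<\infty$,
$$\kappa:=\max_{0\le n\le N}\varepsilon X_n\to0\quad\text{a.s.}$$
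**Until Section 7 we set $\nu=0$ on large cells.** This preserves stationarity under $\vartheta$. Almost surely it changes nothing in $[0,N+1)$ once $\varepsilon$ is small. We may also ignore a final partial cell, whose matrix is $\mathrm{Id}+O(\kappa)$. Since $\operatorname{Im}c(z)=O(\operatorname{Im}z)$, small $\delta_0$ gives
$$|e^{2i(\Theta_y-\Theta_x)}|\le e^{-(y-x)\operatorname{Im}z}\quad\text{on }U_3,\text{ for integers }x\le y.\tag{5}$$

The letter $I$ denotes a macroscopic interval $[x,y)\subset[0,L_*]$ of length $|I|$. As a subscript it stands for the block $[\lfloor x/\varepsilon^2\rfloor,\lfloor y/\varepsilon^2\rfloor)$.

**Composition.** If $K$ is $K_1$ followed by $K_2$, then
$$T_K=\frac{T_1T_2}{1-R_1'R_2},\qquad R_K=R_1+\frac{T_1^2R_2}{1-R'_1R_2}.\tag{6}$$
For real $k$ we have $|R|^2+|T|^2=1$ and $R'=-\bar RT/\bar T$. For $K=[x,y)$ define
$$s_K^\sharp=-\overline{R'_K}\,e^{2i\Theta_y}=s_K\bar\tau_K/\tau_K .$$
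Then (6) says that $M_K=M_1M_2$, or equivalently
$$\tau_K=\frac{\tau_1\tau_2}{1+\overline{s_1^\sharp}s_2},\qquad s_K=s_1+\frac{\tau_1^2s_2}{1+\overline{s_1^\sharp}s_2}.\tag{7}$$
Put $e_K=s_K-s_1-s_2$. Then
$$|e_K|\le C|s_2|\big(|\tau_1-1|+|s_1s_2|\big),\qquad |s_K-s^\sharp_K|\le2|s_K|\,|\tau_K-1|.\tag{8}$$
The first bound follows from (7) if $|s_1s_2|\le1/2$, and from $|e_K|\le3$ otherwise. The second follows from $|\sin\arg\tau|\le|\tau-1|$.

**Martingale differences.** The Rokhlin–Sinai theorem [13, §12] gives increasing $\sigma$-algebras $\mathcal F_n=\vartheta^{-n}\mathcal F_0$, $n\in\mathbb Z$, that generate the whole $\sigma$-algebra and have intersection $\Pi$. The medium need not be adapted to them. Let $Q$ be the orthogonal projection onto $H_0=L^2(\mathcal F_0)\ominus L^2(\mathcal F_{-1})$. The translates of $H_0$ decompose $L^2\ominus L^2(\Pi)$, so
$$\int\mathbb E\big[Q\nu(x+y)\,Q\nu(x)\big]\lambda(dx)=\mathsf C(y)-\mathbb E\nu^\Pi(0)\nu^\Pi(y).$$
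By Plancherel's theorem, the series
$$D(k)=\sum_{j\in\mathbb Z}e^{2ikj}Q\xi_j(k)=ic(k)\int e^{2ikx}Q\nu(x)\,\lambda(dx)\tag{9}$$
converges in $L^2(J\times\Omega)$, and $\mathbb E|D(k)|^2=c(k)^2(S-S_\Pi)(2k)$. In particular $\mathbb E|D|^2=\sigma$ a.e. on $\mathcal G$. The same computation shows that a regular medium has absolutely continuous spectrum.

We write $\|\cdot\|_p$ for the norm of $L^p(J\times\Omega,dk\otimes\mathbb P)$, and $\|\cdot\|_{p,E}$ for the norm on $E\times\Omega$.

## 3. A local sum rule

Put $m_K=\varepsilon^2\sum_{n\in K}X_n^2$.

**Lemma 5.** Let $K=[x,y)$ be a block.

(a) The coefficients $R_K,R'_K$ are analytic and bounded by $1$ on $U_3$, and
$$|R_K(z)|\le C\sum_{n\in K}e^{-(n-x)\operatorname{Im}z}\min(\delta_0,\varepsilon X_n).$$
The mirror-image bound holds for $R'_K$.

(b) We have $|\tau_K|\le e^{Cm_K}$ on $U_1$. For $p>1$,
$$\int_J|s_K|^2\,dk\le\int_J\log|a_K|^2\,dk\le Cm_K,\qquad \int_J|\tau_K-1|^p\,dk\le C_pm_K .$$

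(c) Almost surely, for every $I$, we have $\log|a_I|^2dk\to|I|\mu$ vaguely on $J$. Also, for every finite partition of $I$ into intervals $I_j$, we have $\prod_j\tau_{I_j}\to e^{-|I|\Gamma}$ weak-$*$ in $L^\infty(J)$.

*Proof.* Write $\eta=\operatorname{Im}z$.

(a) By (6), $R_{[n,y)}=F_n(R_{[n+1,y)})$, where $F_n(\zeta)=R_n+T_n^2\zeta/(1-R'_n\zeta)$. Fix $|\zeta|=1$. The function $z\mapsto\log|F_n(\zeta)e^{-2iz}|$ is harmonic and $O(\delta_0)$ on $\Delta_4$. It vanishes on $J_4$ by unitarity, so it is $O(\delta_0\eta)$ on $U_3$. Thus $F_n$ maps the unit disc into the disc of radius $e^{-\eta}$. The Schwarz–Pick lemma gives $|F_n(\zeta)|\le e^{-\eta}|\zeta|+|R_n|$. Now iterate. The argument for $R'$ is the same.

(b) Define
$$\log\tau_K=\sum_{n\in K}\big[\log\tau_n-\log(1-R'_nR_{[n+1,y)})\big].\tag{10}$$
By (3), (a) and Cauchy–Schwarz, $|\log\tau_K|\le Cm_K/\eta$ on $U_3$. Apply Cauchy's theorem to $(9\rho^2-(z-k_0)^2)\log\tau_K$ on $U_3$. By (2), the arc contributes $O(m_K)$. Since $\log|a_K|\ge0$ on the real axis,
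$$\int_{J_2}\log|a_K|\,dk\le Cm_K.$$
Also $|s_K|^2=1-|a_K|^{-2}\le\log|a_K|^2$.

Next write $-\log\tau_K=G+H$, where
$$G(z)=\frac i\pi\int_{J_2}\frac{\log|a_K(k)|}{z-k}\,dk .$$
Then $\operatorname{Re}G\ge0$, and $\operatorname{Re}H=0$ on the interior of $J_2$. By reflection, $H$ is analytic inside $\Delta_2$, with $|H|\le Cm_K/|\eta|$. Use (2) with $r=3\rho/2$ and the maximum principle to get $|H|\le Cm_K$ on $\Delta_1$. This bounds $|\tau_K|$ on $U_1$.

On $J$ we have $|\tau_K-1|\le\min(2,|G|+|H|)$. Kolmogorov's inequality $|\{|G|>t\}|\le Cm_K/t$ now gives the $L^p$ bound.

(c) Fix $z$ and suppose there is no large cell. Then
$$R_{[n,y)}=\varepsilon\xi_n+e^{2iz}R_{[n+1,y)}+O\big(\kappa(\varepsilon X_n+|R_{[n+1,y)}|)\big).$$
Iterating this and substituting in (10) gives
$$-\log\tau_K=\varepsilon^2\sum_{n\in K}g_n+\sum_{j\ge1}e^{2izj}\,\varepsilon^2\!\!\sum_{n,\,n+j\in K}\!\!\xi_n^*\xi_{n+j}+O_z(\kappa m_K).$$
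The $j$th term is at most $Ce^{-2j\eta}m_K$. Birkhoff's theorem and (4) give $-\log\tau_I(z)\to|I|\Gamma(z)$ almost surely. Using a countable dense set of $z$ and Vitali's theorem, this holds throughout the interior of $U_3$.

Let $\mu'$ be a limit point of the measures $\log|a_I|^2dk$ on $J_2$. Pass to the limit in $-\log\tau_I=G+H$. The limit of $H$ is analytic inside $\Delta_1$ and imaginary on $J$. Stieltjes inversion therefore gives $\mu'=|I|\mu$ on $J$.

Finally, $\prod_j\tau_{I_j}$ converges boundedly to $e^{-|I|\Gamma}$ on $U_1$. Cauchy's theorem gives convergence of its integrals over $J$ against polynomials, which are dense in $L^1(J)$. ∎

By (8) and (b), $e_K$ and $s_K-s_K^\sharp$ have $L^1$ norm at most $C\varepsilon^2\#K$. They are bounded, so
$$\|e_K\|_{4/3}+\|s_K-s^\sharp_K\|_{4/3}\le C(\varepsilon^2\#K)^{3/4}.\tag{11}$$

## 4. One martingale carries the reflected energy

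By Lusin's theorem, $J\cap\mathcal G$ is exhausted, up to a null set, by compact sets $E$ with three properties: $\Gamma$ is continuous on $E$, $\mathbb E|D|^2=\sigma$ on $E$, and $\mu|_E=\sigma\,dk$. Fix such a set of positive measure. Constants may now depend on $E$. It suffices to prove Theorem 1 with $\psi$ bounded and supported in $E$.

Let $\mathcal D$ be the countable family of intervals in $[0,L_*]$ whose endpoints lie in the rational span of the $L_j$.

**Proposition 6.** There are random functions $B_K(k)$, depending on $\varepsilon$ and additive in the block $K=[x,y)\subset[0,N)$, with the following properties.

**(B1)** The functions $B_Ke^{-2i\Theta_x}$ and $\bar B_Ke^{2i\Theta_y}$ extend analytically from $J$ to $\Delta_1$. They are bounded by $C\sqrt\varepsilon/\operatorname{Im}z$ on $U_1$.

**(B2)** For $I\in\mathcal D$ with $|I|\le1$,
$$\limsup_{\varepsilon\to0}\|B_I\|_4\le C|I|^{1/2},\qquad\limsup_{\varepsilon\to0}\|s_I-B_I\|_{2,E}\le C|I|^{5/8}.$$

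**(B3)** Put $\mathbf B^\varepsilon(k)=(B_I(k+\varepsilon^2h_j))_{I\in\mathcal D,\,j}$ and $\mathbf B(k)=(\int_Ie^{2ih_jx}dB)_{I,j}$, with $B$ as in (1). The law of $(\mathbf B^\varepsilon(k),\mathbf B^\varepsilon(k'))$ converges weakly to the product of the laws of $\mathbf B(k)$ and $\mathbf B(k')$, in measure in $(k,k')\in E^2$.

*Proof.* Consider polynomials $P(z)$ whose coefficients are bounded elements of $H_0$, and which satisfy $\sup_J\mathbb E|P|^2\le1+\max_E\sigma$. By mollification and Weierstrass' theorem, they approximate $\mathbf 1_ED$ in $\|\cdot\|_2$. Fix one for now, and put $P_n=P\circ\vartheta^n$. Constants depending on $P$ are written $C_P$.

**Step 1: the travel time has little entropy.** The phase $\Theta_n$ may anticipate the filtration, so we reveal an approximation of it in advance. Let
$$Y_n^\pm=\Big\lfloor\sqrt\varepsilon\int_{[0,n)}\nu_\pm\,d\lambda\Big\rfloor,\qquad\tilde\Theta_n(z)=nz+c(z)\sqrt\varepsilon\,(Y_n^+-Y_n^-).$$
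Then $|\tilde\Theta_n-\Theta_n|\le C\sqrt\varepsilon$.

Let $Y=(Y^\pm_n)_{n\le N}$. Its $2N$ increments are nonnegative integers whose means sum to at most $CN\sqrt\varepsilon$. A nonnegative integer variable of mean $t$ has entropy at most $(1+t)\log(1+t)-t\log t$. By concavity, $\operatorname{Ent}(Y)=o(N)$.

Put $\mathcal F'_n=\mathcal F_n\vee\sigma(Y)$. For a real $(\mathcal F_n)$-martingale difference $Z_n$ with $|Z_n|\le1$, the conditional Pinsker inequality gives
$$\mathbb E\big|\mathbb E[Z_n\mid\mathcal F'_{n-1}]\big|^2\le2\big(\operatorname{Ent}(Y\mid\mathcal F_{n-1})-\operatorname{Ent}(Y\mid\mathcal F_n)\big).$$
The right side telescopes. Applying this to the coefficients of $P$, we see that the variables $\zeta_n=\sup_{\Delta_4}|\mathbb E[P_n\mid\mathcal F'_{n-1}]|\le C_P$ satisfy $\sum_{n<N}\mathbb E\zeta_n^2=o(N)$.

Only $o(N)$ indices have $\mathbb E\zeta_n^4>1$. For these set $\tilde D_n=0$. For the others set $\tilde D_n=P_n-\mathbb E[P_n\mid\mathcal F'_{n-1}]$. Then $|\tilde D_n|\le C_P$ and
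$$\sum_{n<N}\mathbb E\sup_{\Delta_4}|\tilde D_n-P_n|^2=o(N).\tag{12}$$
Define
$$B_K(z)=\varepsilon\sum_{n\in K}\tilde D_n(z)e^{2i\tilde\Theta_n(z)}.$$
Its terms are $(\mathcal F'_n)$-martingale differences. By (5), the two functions in (B1) are bounded by $C_P\varepsilon/\operatorname{Im}z$.

Burkholder's inequality gives
$$\|B_K(k)\|^2_{L^4(\mathbb P)}\le C\varepsilon^2\Big(\Big\|\sum_{n\in K}|P_n(k)|^2\Big\|_{L^2(\mathbb P)}+\#K\Big).$$
Apply the mean ergodic theorem to the finitely many coefficients of $|P|^2$. There is then $\ell_P$ such that
$$\|B_K\|_4\le C(\varepsilon^2\#K)^{1/2}\quad\text{if }\#K\ge\ell_P,\tag{13}$$
with $C$ independent of $P$.

**Step 2: causality.** Let $w(z)=(\rho^2-(z-k_0)^2)^2$, which is bounded below on $E$. Put
$$\langle f,g\rangle=\mathbb E\int_Jwf\bar g\,dk,\qquad \Phi(K)=\langle s_K,B_K\rangle,$$
and let $\|\cdot\|_w$ be the corresponding norm. If $K$ is $K_1$ followed by $K_2$, with common endpoint $y$, then
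$$\Phi(K)-\Phi(K_1)-\Phi(K_2)=\langle e_K,B_K\rangle+\langle s_1-s_1^\sharp,B_2\rangle+\langle s_2,B_1\rangle+\langle s_1^\sharp,B_2\rangle .$$
The first two terms are controlled by (11) and (13). For the last two, observe that
$$s_2\bar B_1=R_2\cdot\bar B_1e^{2i\Theta_y},\qquad\overline{s_1^\sharp}B_2=-R_1'\cdot B_2e^{-2i\Theta_y}.$$
Both extend analytically to $U_1$. By Lemma 5(a), their expected moduli are at most $C_P\varepsilon^2/(\operatorname{Im}z)^2$. Move the integrals to the arc, where $|w|\le C(\operatorname{Im}z)^2$. If both blocks have at least $\ell_P$ cells, we obtain
$$|\Phi(K)-\Phi(K_1)-\Phi(K_2)|\le C(\varepsilon^2\#K)^{5/4}+C_P\varepsilon^2.\tag{14}$$

Fix $\ell\ge\ell_P$. Bisect the block of $I$ repeatedly, as evenly as possible, until all pieces have between $\ell$ and $2\ell$ cells. The errors (14) sum to at most $C|I|^{5/4}+C_P/\ell$ for small $\varepsilon$.

On a final piece $[x,x+l)$, (3), (6) and dominated convergence give
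$$\varepsilon^{-1}R_{[x,x+l)}-\sum_{n<l}\xi_{x+n}e^{2ikn}\to0$$
in $\|\cdot\|_2$, uniformly in $x$. Similarly, $\varepsilon^{-1}B_{[x,x+l)}e^{-2i\Theta_x}-\sum_{n<l}\tilde D_{x+n}e^{2ikn}\to0$. By (12), replacing $\tilde D$ by $P$ changes the sum of $\Phi$ over the pieces by $o(1)$. Since $P_n$ lies in the $n$th translate of $H_0$,
$$\frac1l\Big\langle\sum_{n<l}\xi_ne^{2ikn},\sum_{n<l}P_ne^{2ikn}\Big\rangle=\Big\langle\sum_{|j|<l}\Big(1-\frac{|j|}l\Big)e^{2ikj}Q\xi_j,\;P\Big\rangle .$$
By (9) this tends to $\langle D,P\rangle$. Letting $\varepsilon\to0$ and then $\ell\to\infty$ yields
$$\limsup_{\varepsilon\to0}\big|\langle s_I,B_I\rangle-|I|\langle D,P\rangle\big|\le C|I|^{5/4}.\tag{15}$$

**Step 3: energy.** Put $A=\int_Ew\sigma\,dk$. Since $E$ is compact and $|s_I|\le1$, Lemma 5(b,c) and Fatou's lemma give
$$\limsup\|\mathbf 1_Es_I\|_w^2\le|I|A.$$
Martingale orthogonality and (12) give $\|B_I\|_w^2\to|I|\,\|P\|_w^2$, and the same holds with both sides restricted to $J\setminus E$. Now expand the square and use (15). As $P\to\mathbf 1_ED$,
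$$\limsup_{\varepsilon\to0}\|\mathbf 1_Es_I-B_I\|_w^2\le|I|(A-2A+A)+C|I|^{5/4}+o(1).\tag{16}$$
This cancellation is where we use $E\subset\mathcal G$.

**Step 4: the central limit theorem.** Take $k,k'$ such that none of $e^{4ik}$, $e^{4ik'}$, $e^{2i(k\pm k')}$ is an eigenvalue of $\vartheta$. This excludes a null set. The martingale increments are bounded by $C_P\varepsilon$. By the martingale central limit theorem [15, Theorem 3.2], it suffices to show that the sums of products of increments converge in probability to the right constants.

Replacing $k$ by $k+\varepsilon^2h$ multiplies the $n$th increment by $e^{2ih\varepsilon^2n}$, up to an error at most $C_P\varepsilon\kappa$ times a constant depending on $h$ and $L_*$. In the sums of products we may replace $\tilde D_n$ by $P_n$, by (12).

By the ergodic theorem, the Hermitian products at frequency $k$ with offsets $h,h'$ sum to $\mathbb E|P(k)|^2\int_Ie^{2i(h-h')x}dx+o(1)$. The same holds at $k'$. Every other sum has the form
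$$\varepsilon^2\sum_n e^{i\alpha n+i\omega_n}\,Z\circ\vartheta^n,$$
where $Z$ is bounded, $e^{i\alpha}$ is not an eigenvalue, and $\max_n|\omega_{n+1}-\omega_n|\to0$ almost surely. Cut this sum into runs of length $\ell$. The limit superior of its $L^1(\mathbb P)$ norm is at most
$$|I|\,\mathbb E\Big|\ell^{-1}\sum_{n<\ell}e^{i\alpha n}Z\circ\vartheta^n\Big|,$$
which tends to $0$ as $\ell\to\infty$ by von Neumann's theorem. This proves (B3) with $\mathbb E|P|^2$ in place of $\sigma$.

Finally let $P=P^\varepsilon\to\mathbf 1_ED$ slowly enough that $C_P\le\varepsilon^{-1/2}$ and that the countably many limit statements above persist. Then $\mathbb E|P^\varepsilon|^2\to\sigma$ in $L^1(E)$, and (B1)–(B3) follow. ∎

## 5. A summable error

To multiply the matrices of many short intervals, we need an error $o(|I|)$. Put $d_I=s_I-B_I$.

**Proposition 7.** For $I\in\mathcal D$ with $|I|\le1$, we have $\limsup_{\varepsilon\to0}\|d_I\|_{1,E}\le C|I|^{9/8}$.

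*Proof.* Let $I_1,I_2$ be the halves of $I$, and let $v=|\tau_1-1|+|s_1s_2|$. Lemma 5(b) gives $\limsup\|v\|_p\le C_p|I|^{1/p}$ for $p>1$. Also
$$\|s_2v\|_{1,E}\le\|d_2\|_{2,E}\|v\|_2+\|B_2\|_4\|v\|_{4/3}.$$
The same argument applies to $s_I(\tau_I-1)$. By (8) and (B2),
$$\limsup_{\varepsilon\to0}\big(\|e_I\|_{1,E}+\|s_1s_2^2\|_{1,E}+\|s_I-s_I^\sharp\|_{1,E}\big)\le C|I|^{9/8}.\tag{17}$$

Now divide $I$ into $n=2^r$ intervals of length $\delta=|I|/n$, with blocks $[x_j,y_j)$. The difference $d_I-\sum_jd_j$ is the sum of the errors $e$ over the bisection tree. By (17), its norm has limit superior at most $C|I|^{9/8}$, uniformly in $n$. It remains to prove
$$\lim_{n\to\infty}\limsup_{\varepsilon\to0}\Big\|\sum_jd_j\Big\|_{1,E}=0.\tag{18}$$

We modify the $d_j$ slightly to make them asymptotically orthogonal. Given $\beta>0$, choose a real polynomial $\chi$ vanishing at the endpoints of $J$, with $\|\chi-\mathbf 1_E\|_{L^4(J)}\le\beta$. Let $\mathcal P_\pm$ be the Riesz projections onto functions analytic in the upper and lower half-planes. Define
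$$f_j=\mathbf 1_J\chi\,(s_j-s_j^\sharp)e^{-2i\Theta_{y_j}},\qquad\tilde d_j=\chi d_j-e^{2i\Theta_{y_j}}\mathcal P_+f_j .$$
Each $f_j$ is Lipschitz with compact support, so $\mathcal P_\pm f_j$ are continuous up to the real axis.

By (17), $\limsup\|f_j\|_p\le C(\delta^{9/(8p)}+\beta)$ for $1\le p\le2$. Apply M. Riesz's theorem with $p=18/17$ and $p=2$, together with (B2):
$$\limsup\|\tilde d_j-d_j\|_{1,E}\le C(\delta^{17/16}+\beta),\qquad\limsup\|\tilde d_j\|_2^2\le C(\delta^{9/8}+\beta^2).\tag{19}$$

Since $f_j=\mathcal P_+f_j+\mathcal P_-f_j$, we have on $J$
$$\tilde d_je^{-2i\Theta_{x_j}}=\chi\big(R_j-B_je^{-2i\Theta_{x_j}}\big)-e^{2i(\Theta_{y_j}-\Theta_{x_j})}\mathcal P_+f_j,$$
$$\overline{\tilde d_j}\,e^{2i\Theta_{y_j}}=-\chi\big(R'_j+\bar B_je^{2i\Theta_{y_j}}\big)+\overline{\mathcal P_-f_j}.$$
Both right sides extend analytically to $U_1$ and are bounded there by $C_\chi/\operatorname{Im}z$. The first tends to zero pointwise in $U_1$ almost surely, by Lemma 5(a), (B1) and (5).

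For $l<j$, the product $\tilde d_j\overline{\tilde d_l}$ is the first expression for $j$, times the second for $l$, times $e^{2i(\Theta_{x_j}-\Theta_{y_l})}$. The last factor is bounded by $1$ on $U_1$. Moving the integral to the arc and using dominated convergence gives $\langle\tilde d_j,\tilde d_l\rangle\to0$. Hence, by (19),
$$\limsup_{\varepsilon\to0}\Big\|\sum_jd_j\Big\|_{1,E}\le Cn(\delta^{17/16}+\beta)+C\big(n(\delta^{9/8}+\beta^2)\big)^{1/2}.$$
Let $\beta\to0$ and then $n\to\infty$. This proves (18). ∎

## 6. Proof of Theorem 1

Choose $k$ uniformly in $E$, independently of the medium. By Lemma 5(b) and (B3), the arrays $(k,(B_I),(M_I))_{I\in\mathcal D}$ are tight. Take a limit in law along a subsequence and keep the same notation. Expectations now include the average over $k$.

Given $k$, the limiting $B_I$ are the increments of a complex Brownian motion $B$ with variance parameter $\sigma(k)$. The limiting $M_I$ are multiplicative. By Fatou's lemma, they satisfy the bounds in (B2), (17) and Proposition 7. We show that they solve (1) with $h=0$.

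**The diagonal entry.** Let $I=[x,y)\in\mathcal D$ with $|I|\le1$. Divide it into $n=2^r$ pieces of length $\delta$, and put $\pi_n=\prod_j\tau_j$. Lemma 5(c), tested against the continuous function $e^{-|I|\bar\Gamma}$ on $E$, gives
$$\mathbb E\big|\pi_n-e^{-|I|\Gamma}\big|^2=\mathbb E\big[|\pi_n|^2-e^{-|I|\sigma}\big]\le\mathbb E\big[e^{-\sum_j|s_j|^2}-e^{-|I|\sigma}\big].$$
By (B2), $\mathbb E\big||s_j|^2-|B_j|^2\big|\le C\delta^{9/8}$. Also $\sum_j|B_j|^2\to\sigma|I|$ in probability. Therefore $\pi_n\to e^{-|I|\Gamma}$ in $L^2$.

Write $[\![Z]\!]=\mathbb E\min(1,|Z|)$, which is subadditive. For an interval $I'$ with halves labelled $1,2$,
$$\min\Big(1,\big|\log(1+\overline{s_1^\sharp}s_2)-\bar B_1B_2\big|\Big)\le C|s_1s_2|^2+|s_1-s_1^\sharp|+|d_1||s_2|+|B_1||d_2|.$$
By (17) and (B2), the expectation is at most $C|I'|^{9/8}$. Iterating (7) over the bisection tree gives
$$\tau_I=\pi_n\exp\Big(-\sum_{l<j}\bar B_lB_j-Z_n\Big),\qquad[\![Z_n]\!]\le C|I|^{9/8}.$$
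The double sum converges in $L^2$ to the Itô integral $A_I=\int_I\overline{(B(t)-B(x))}\,dB(t)$. Hence
$$[\![a_Ie^{-|I|\Gamma-A_I}-1]\!]\le C|I|^{9/8}.$$
Now use $\mathbb E|A_I|^2+\mathbb E|B_I|^4\le C|I|^2$, the identity $b_I=s_Ia_I$, and Proposition 7. We obtain
$$[\![a_I-1-|I|\Gamma-A_I]\!]+[\![b_I-B_I]\!]\le C|I|^{9/8}.\tag{20}$$

**Identification.** Let $\tilde M$ solve (1) with $h=0$ and this Brownian motion. Put $\tilde M_I=\tilde M(x)^{-1}\tilde M(y)$. By the Itô–Taylor expansion, the entries of $\tilde M_I$ have the expansions in (20), with $L^2$ error $O(|I|^{3/2})$. Thus $[\![M_I-\tilde M_I]\!]\le C|I|^{9/8}$.

Divide any $I\in\mathcal D$ into $n$ equal pieces. Then $\sum_j|M_j-\tilde M_j|\to0$ in probability. With $W_j=\tilde M_1\cdots\tilde M_j$,
$$M_I\tilde M_I^{-1}=\prod_{j=1}^n\big(\mathrm{Id}+W_{j-1}(M_j-\tilde M_j)W_j^{-1}\big).$$
The matrices $W_j^{\pm1}$ are almost surely bounded, uniformly in $j$ and $n$. Hence $M_I=\tilde M_I$.

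**Conclusion.** The laws of $k$ and $k+\varepsilon^2h_j$ differ by $o(1)$ in total variation. The identification therefore applies at each shifted frequency, where by (B3) the driving motion is $\int e^{2ih_jx}dB$. Consequently
$$(k,\mathbf B^\varepsilon,\mathbf M^\varepsilon)\Rightarrow(k,\mathbf B,\mathbf M),$$
and $\mathbf M$ is a measurable function of $(k,\mathbf B)$.

Given $\beta>0$, choose a bounded continuous $F'$ with $\mathbb E|F(\mathbf M)-F'(k,\mathbf B)|\le\beta$. Then
$$\limsup\mathbb E|F(\mathbf M^\varepsilon)-F'(k,\mathbf B^\varepsilon)|\le\beta.$$
It thus suffices to prove both assertions of the theorem for $F'(k,\mathbf B^\varepsilon(k))$. The first follows directly from (B3). For the second, the asymptotic independence in (B3) shows that the variance of $\int_E\psi F'(k,\mathbf B^\varepsilon(k))\,dk$ tends to zero. ∎

## 7. Proof of Theorem 2

We return to the untruncated medium. Fix $L$, let $N=\lfloor L/\varepsilon^2\rfloor$, and put $\Lambda_\varepsilon(k)=\mathbb E\log|a_{[0,N)}(k)|$. From $M_K=M_1M_2$ we have
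$$|a_K|\le2|a_1||a_2|,\qquad|a_2|\le2|a_1||a_K|.\tag{21}$$

**Large cells.** Gronwall's inequality gives $\log|a_n|\le C\varepsilon X_n$. For a large cell this implies $\log(4|a_n|)\le C\varepsilon^2X_n^2$. Cut a block at its large cells and use (21). The bound $\int_J\log|a_K|\,dk\le Cm_K$ then extends to the untruncated medium.

The variables $m_{[0,N)}$ are uniformly integrable, by the $L^1$ ergodic theorem. Lemma 5(c) therefore gives
$$\Lambda_\varepsilon\,dk\to L\mu/2\quad\text{vaguely on }J.\tag{22}$$

**Every slab has $|R|\le C$ on $U_3$.** Let the slab start at $0$, and let $u$ be the solution equal to $e^{izx}$ on its right. In the continuous models, Green's identity shows that $m=u'(0)/u(0)$ has positive imaginary part. In acoustics this uses $1+\varepsilon\nu>0$. Then $R=(iz-m)/(iz+m)$ is bounded, because $\operatorname{Im}(iz)$ is bounded below.

In the Anderson model, $m=u_0/u_{-1}$ has positive imaginary part. Then $R=-e^{-2iz}(m-e^{iz})/(m-e^{-iz})$ is bounded, because $-\operatorname{Im}e^{-iz}$ is bounded below.

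**Almost additivity.** Let $K_1=[0,N)$ be followed by any block $K_2$. By (6),
$$v:=\log|a_K|-\log|a_1|-\log|a_2|=\log|1-R_1'R_2|.$$
Suppose first that $K_1$ has no large cell. The right side is subharmonic and bounded above on $U_2$. By Lemma 5(a), $|R_1'(k_0+i\rho)|\le C\delta_0$. So $v(k_0+i\rho)\ge-\log2$ if $\delta_0$ was chosen small. The harmonic measure of $U_2$ at this point has density bounded below on $J$. Hence $\int_Jv_-\,dk\le C$.

If $K_1$ has a large cell, (21) gives $v_-\le2\log|a_1|+\log2$. This event has probability $o(1)$. By uniform integrability,
$$\mathbb E\int_Jv_-\,dk\le C+o(1),$$
uniformly in $K_2$.

Apply this repeatedly to $[0,nN)$, divide by $n$, and let $n\to\infty$. This gives $\int_J(\Lambda_\varepsilon-N\gamma_\varepsilon)_+\,dk\le C+o(1)$. In the other direction, (21) gives $N\gamma_\varepsilon\le\Lambda_\varepsilon+\log2$. Therefore
$$\limsup_{\varepsilon\to0}\int_J\Big|\frac{\gamma_\varepsilon}{\varepsilon^2}-\frac{\Lambda_\varepsilon}L\Big|\,dk\le\frac CL .\tag{23}$$

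Letting $L\to\infty$ in (22) and (23) proves the vague convergence. For the sets $E$ of Section 4, it follows that
$$\limsup\int_E\varepsilon^{-2}\gamma_\varepsilon\,dk\le\tfrac12\int_E\sigma\,dk.\tag{24}$$

**Lower bound.** For the diffusion (1) with $h=0$, Itô's formula gives $d\log a=\Gamma\,dx+(\bar b/a)\,dB$. Hence $\mathbb E\log|a(L)|=\sigma L/2$. Apply Theorem 1 to $F=\min(\log|a|,t)$ and let $t\to\infty$. This yields $\int_E(\sigma L/2-\Lambda_\varepsilon)_+\,dk\to0$. By (23), with $L\to\infty$,
$$\int_E\big(\sigma/2-\varepsilon^{-2}\gamma_\varepsilon\big)_+\,dk\to0.$$
Together with (24), this gives convergence in $L^1(E)$, and so locally in measure on $\mathcal G$.

If $\nu$ is regular, then $\mu=\sigma\,dk$ and almost every frequency is good. Vague convergence and Scheffé's lemma give convergence in $L^1_{\rm loc}$. ∎

## 8. Pulses and the counterexample

**Proof of Corollary 3.** We have $T=\tau e^{ikt_\varepsilon}$, $R=s$ and $|\tau|\le1$. Negative frequencies follow from positive ones by conjugation.

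For (a), cover $(0,\infty)$ by countably many intervals $J$. Lemma 5(c) gives, almost surely, $\tau\to e^{-L\Gamma}$ weak-$*$ in $L^\infty(\mathbb R)$. This gives convergence for each $t$. Equicontinuity makes it locally uniform.

For (b), Plancherel's theorem gives
$$\int e^{ih\varepsilon^2t}|p_{\rm ref}(t)|^2dt=\frac1{2\pi}\int(R\hat f)(k+\varepsilon^2h)\,\overline{(R\hat f)(k)}\,dk.$$
By Theorem 1(2) and continuity of translation in $L^2$, this converges in probability to
$$\frac1{2\pi}\int|\hat f(k)|^2\,\mathbb E\big[s^h(L,k)\,\overline{s^0(L,k)}\big]\,dk,$$
where $s^h=b/a$ for the matrix $M^h$. The limit is continuous in $h$, so Lévy's continuity theorem applies along almost surely convergent subsequences. For $p_{\rm tr}$, use $\varepsilon^2t_\varepsilon\to L$ and replace $s^h$ by $e^{ihL}/a$. ∎

**Proof of Proposition 4.** Let
$$\nu(n)=\cos2\pi(\alpha n^2+\beta n+\theta),$$
with $(\beta,\theta)$ uniform on the torus. This process is stationary under a skew shift, which is ergodic for irrational $\alpha$. For every $\alpha$ its covariance is $\frac12\mathbf 1_{n=0}$. Put
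$$V(\alpha,\varepsilon)=\mathbb E\int_0^\pi|R_{[0,\varepsilon^{-2})}(k)|^2\,dk .$$
For fixed $\varepsilon$ this is continuous in $\alpha$.

For rational $\alpha$, every sample is a trigonometric polynomial in $n$. Almost every ergodic component therefore has atomic spectral measure, so $S=S_\Pi=0$ for it. Theorem 1, applied to each component, gives $V(\alpha,\varepsilon)\to0$.

Hence for each $j$, the set of $\alpha$ such that $V(\alpha,\varepsilon)<1/j$ for some $\varepsilon<1/j$ is open and dense. By Baire's theorem, some irrational $\alpha$ has $\liminf_{\varepsilon\to0}V(\alpha,\varepsilon)=0$. For this medium $S=1/2$, so convergence to (1) on $(0,\pi)$ would force $V$ to have a strictly positive limit. ∎
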